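\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Tm}{\mathcal T}
\newcommand{\Lg}{\mathcal L}

\begin{document}

\title{\bf Leray self-similar blow-up for the viscous generalized Constantin--Lax--Majda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct smooth self-similar blow-up solutions with Leray's scaling for the viscous generalized Constantin--Lax--Majda equation, that is, the complex heat equation with a transport term of strength $a$. In these solutions, viscosity, transport and stretching all act at leading order. They exist for all $0<a<a_d$, where $a_d>1/4$ is the threshold at which the inviscid equation first admits a profile with the same scaling. Each profile is also reached from smooth compactly supported data. The proof combines index theory in a cone with a vanishing viscosity analysis, and uses neither a small parameter nor a computer.
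\end{abstract}

\section{Introduction}

We study the formation of singularities for the one dimensional vorticity model
\begin{equation}\label{gclm}
\pa_t\omega+a\,u\,\pa_x\omega=\omega\,\pa_xu+\pa_x^2\omega,\qquad \pa_xu=\Hil\omega,
\end{equation}
where $a\in\R$, $\omega(t):\R\to\R$, and $\Hil\omega(x)=\frac1\pi\,{\rm p.v.}\!\int\frac{\omega(z)}{x-z}dz$. We work with odd $\omega$ and $u$. The cases $a=0$ and $a=1$ are the viscous versions of the models of Constantin, Lax and Majda \cite{CLM85} and De Gregorio \cite{DG90}. The whole family is due to Okamoto, Sakajo and Wunsch \cite{OSW08}.

The function $Z=\frac12(\Hil\omega+i\omega)$ satisfies
\begin{equation}\label{complex}
\pa_tZ=\pa_x^2Z+Z^2-\frac a2(\Hil+i)(u\,\pa_x\omega).
\end{equation}
For $a=0$, this is the complex heat equation. The link with vorticity is a main motivation for the work of Guo, Ninomiya, Shimojo and Yanagida \cite{GNSY13} and of Nouaili and Zaag \cite{NZ15} on that equation. The solution constructed in \cite{NZ15} behaves near its singularity like the solution of $Z'=Z^2$. Since its limiting profile is real and nonconstant, it does not come from a vorticity. One would like to know what the singularities of the viscous vorticity model itself look like.

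\medskip

Equation (\ref{gclm}) has the scaling of the Navier--Stokes equations. The natural candidates are therefore those proposed by Leray \cite{Ler34}:
\begin{equation}\label{leray}
\omega(x,t)=-\frac1{T-t}\,f\Big(\frac x{\sqrt{T-t}}\Big),\qquad u(x,t)=\frac1{\sqrt{T-t}}\,U\Big(\frac x{\sqrt{T-t}}\Big).
\end{equation}
Such a pair solves (\ref{gclm}) exactly when
\begin{equation}\label{visc}
f+\Big(\frac y2+aU\Big)f'=U'f+f'',\qquad U'=-\Hil f,\quad U(0)=0.
\end{equation}
For the Navier--Stokes equations, Leray's solutions were ruled out by Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{NRS96} and Tsai \cite{Tsa98}. For the real subcritical heat equation, Giga and Kohn \cite{GK85} proved that bounded self-similar profiles are constant. For equation (\ref{gclm}), the following is known.

\medskip

\textit{(A) When $a=0$, Schochet \cite{Sch86} found explicit blow-up solutions. They concentrate at the scale $T-t$, with amplitude $(T-t)^{-2}$; see also \cite{ALSS24}.}

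\medskip

\textit{(B) When $a$ is close to $1/2$, Chen \cite{Che20} constructed blow-up solutions in which viscosity is asymptotically negligible. Their profile solves the inviscid equation.}

\medskip

\textit{(C) Lushnikov, Siegel, Silantyev and Ambrose \cite{LSSA26} recently found, by numerics and matched asymptotics, that blow-up takes the form (\ref{leray}) when $0<a<0.38648\ldots$ The right endpoint is the value of $a$ at which the inviscid self-similar exponent equals $1/2$. As $a$ approaches it, the computed profile spreads out and its amplitude stays bounded.}

\medskip

Much more is known without viscosity. Self-similar profiles were obtained in \cite{EJ20,CHH21}, computed in \cite{LSS21}, and constructed for every $a\le1$ by Huang, Qin, Wang and Wei \cite{HQWW24}; see \cite{HQS26} for the periodic problem. By contrast, to our knowledge, no nontrivial decaying solution of (\ref{visc}) has been proved to exist for any $a$.

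\medskip

In this paper, we prove the existence of the regime (C). We call {\em viscous profile} an odd solution $f\in C^2(\R)$ of (\ref{visc}) which is positive on $(0,\infty)$ and is $O(y^{-2})$ at infinity. We call {\em inviscid profile} an odd function $f$, positive and $C^1$ on $(0,\infty)$, such that
\begin{equation}\label{inv}
f+\Big(\frac y2+aU\Big)f'=U'f\quad\mbox{on }(0,\infty),
\end{equation}
$f=O(y^{-2})$ at infinity, and $f(y)/y$ has a finite positive limit at $0$. We then set
\[
a_d=\inf\{a\in(0,1):\mbox{ there is an inviscid profile}\},
\]
with $a_d=1$ if this set is empty. Our main result is the following.

\begin{theorem}[Existence of Leray self-similar solutions]\label{th1}
We have $a_d>1/4$. Moreover:\\
(i) for every $a\in(0,a_d)$, there is a viscous profile;\\
(ii) for $a\in(0,1)$, every viscous profile satisfies $U\in H^k(\R)$ for all $k\ge0$, and
\[
\lim_{y\to+\infty}y^2f(y)=c_*:=2a\int_0^\infty Uf\,dy>0.
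\]
Thus (\ref{leray}) is a smooth solution of (\ref{gclm}), with finite energy for each $t<T$. It blows up only at the origin, and $\omega(x,t)\to-c_*\,{\rm sgn}(x)/x^2$ as $t\to T$ for $x\ne0$;\\
(iii) for $a\le0$, there is no viscous profile.
\end{theorem}

Inside $(0,1)$, a family of profiles can degenerate only in the way described in (C).

\begin{theorem}[The transition to inviscid blow-up]\label{th2}
Let $f_n$ be viscous profiles for parameters $a_n\to a\in(0,1)$, and let $L_n^2=a_n\int_0^\infty U_nf_n\,dy$. Along a subsequence, $f_n$ is bounded in $L^\infty$ and:
\begin{itemize}
\item either $f_n$ converges uniformly to a viscous profile;
\item or $L_n\to\infty$ and $f_n(L_n\,\cdot)$ converges weak-$*$ in $L^\infty$ to an inviscid profile.
\end{itemize}
\end{theorem}

These singularities do not depend on the tail of the profile. Let $Y\subset H^1(\R)$ be the space of odd real functions $q$ with $\|q\|_Y^2=\int(\xi^{-2}+\xi^2)|\hat q|^2d\xi<\infty$.

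\begin{theorem}[Blow-up from compactly supported data]\label{th3}
Let $a\in(0,1)$, let $f$ be a viscous profile, and let $0<\delta<1/4$. There is a Lipschitz submanifold of $Y$ of finite codimension, passing through $-f$, whose elements are initial data of solutions of (\ref{gclm}) satisfying
\[
\big\|(1-t)\,\omega(\sqrt{1-t}\;\cdot\,,t)+f\big\|_Y\le C(1-t)^\delta\qquad\mbox{for }0\le t<1.
\]
This manifold contains functions of $C_c^\infty(\R)$.
\end{theorem}

\noindent\textbf{Remarks:}

\medskip

1) At $a=0$, equation (\ref{complex}) has no profile in our class. An arbitrarily weak transport term with $a>0$ creates one, although transport of this sign is usually seen as opposing blow-up.

\medskip

2) The bound $a_d>1/4$ is unconditional. We do not prove that $a_d=0.38648\ldots$ This is its value if the inviscid profiles computed in \cite{LSS21,LSSA26} are the only ones. Nor do we prove uniqueness of the viscous profile, its nonexistence beyond $a_d$, or the full stability observed in \cite{LSSA26}.

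\bigskip

The proof of Theorem \ref{th1} has two parts.
\begin{itemize}
\item We multiply (\ref{visc}) by $y$ and integrate once. The result is a first order equation for $f/y$ with a {\em positive} quadratic source, hence a fixed point problem in a cone. Index theory reduces existence to an a priori bound.
\item If that bound fails, the solutions spread out and converge to a solution of (\ref{inv}), whose strain $h$ at the origin satisfies $h>2$. Viscosity disappears in this limit, but it leaves behind the constraint $(1-a)h\le3/2$. The two are incompatible for $a\le1/4$. For larger $a$, the case of equality produces an inviscid profile.
\end{itemize}
The idea of a fixed point problem for $f/y$ comes from the inviscid work \cite{HQWW24}. That paper relies on an invariant class of monotone and convex functions, whereas we use only positivity. Symmetrizing the Hilbert kernel to obtain a sign is classical for these models; see \cite{CCF05,CHH21}. Theorem \ref{th3} follows from a finite dimensional reduction, in the spirit of \cite{BK94,MZ97,NZ15}.

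\medskip

Section \ref{s2} sets up the fixed point problem. In Section \ref{s3}, which is the core of the paper, we construct the profiles and prove Theorem \ref{th2}. Section \ref{s4} completes the proof of Theorem \ref{th1} and proves Theorem \ref{th3}.

\section{Formulation of the problem}\label{s2}

Since all profiles are odd, we work on $(0,\infty)$. There,
\[
U(y)=\frac1\pi\int_0^\infty\log\Big|\frac{y+z}{y-z}\Big|f(z)\,dz,\qquad U'(y)=\frac2\pi\,{\rm p.v.}\!\int_0^\infty\frac{zf(z)}{z^2-y^2}\,dz.
\]
To each $f\ge0$ we attach
\begin{gather*}
g=\frac fy,\qquad b=\frac y2+aU,\qquad m(y)=\int_0^yzf\,dz,\qquad G(y)=\frac2\pi\int_y^\infty\frac fz\,dz,\\
e(y)=\int_0^yUf\,dz,\qquad J(y)=\frac2\pi\int_0^y\!\!\int_y^\infty\frac{xz\,f(x)f(z)}{z^2-x^2}\,dz\,dx,
\end{gather*}
together with $h=G(0^+)$ and $E=e(\infty)$. For $a\ge0$, all of these are nonnegative. The kernel $xz/(z^2-x^2)$ is antisymmetric, so $J'=yU'f$.

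Equation (\ref{visc}) can be written $-f''+(bf)'+f/2=(1+a)U'f$. Multiplying by $y$ and integrating from $0$, we get
\begin{equation}\label{int}
-y^2g'+y\,b\,f=a\,e+(1+a)J.
\end{equation}
The same computation turns (\ref{inv}) into (\ref{int}) without its first term.

The next lemma collects the properties of these kernels that we need. We write $\langle\phi\rangle_{p,r}=(r^{-1}\int_r^{2r}\phi^p)^{1/p}$.

\begin{lemma}[Kernel estimates]\label{ker}
Let $f\ge0$ be locally bounded on $(0,\infty)$, with $m(1)+G(1)<\infty$. Let $y>0$, $0<\delta\le1/2$ and $I=((1-\delta)y,(1+\delta)y)$. Then, at the point $y$:\\
(i) $U\ge yG+\frac{2m}{\pi y}$, \ $e\ge mG$, \ $J\ge mG$, \ and \ $m^2\le\pi y^2e$.\\
(ii) $U\ge\frac{|\log\delta|}\pi\int_If$ \ and \ $J\le y\int_If^2+\frac2\delta\, mG$.\\
(iii) $U\le C|\log\delta|\,\big(\frac my+yG+\delta y\sup_If\big)$. Also, for $r>0$ and $1\le p<\infty$,
\[
\langle U\rangle_{p,r}\le C_p\big(m(4r)/r+rG(r)\big).
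\]
(iv) Let $U_R$ be the part of $U$ generated by $f1_{(0,R)}$. For $y<R$,
\[
yG(R)\le U-U_R\le\frac{yG(R)}{1-y^2/R^2},\qquad\mbox{and}\qquad\int_0^RzU_R\,dz\le CR\,m(R).
\]
\end{lemma}
\textit{Proof}: With $\rho=\min(y/z,z/y)$, the logarithm in $U$ equals $\log\frac{1+\rho}{1-\rho}$. It lies between $2\rho$ and $2\rho/(1-\rho^2)$.

(i) The lower bound $2\rho$ gives the estimate on $U$. Integrating it against $f$ gives $e\ge mG$ and $e\ge\frac2\pi\int_0^ymm'z^{-2}dz\ge m^2/(\pi y^2)$. For $J$, use $xz/(z^2-x^2)\ge x/z$.

(ii) The logarithm is at least $|\log\delta|$ on $I$. In $J$, if $x$ and $z$ are not both in $I$, then $z^2-x^2\ge\delta z^2/2$, and this region contributes at most $2mG/\delta$. If both are in $I$, the kernel is at most $y/(z-x)$. Hilbert's inequality then bounds the contribution by $y\int_If^2$.

(iii) Outside $I$ the logarithm is at most $C|\log\delta|\rho$, and its integral over $I$ is at most $C\delta|\log\delta|y$. For the second bound, use Minkowski's inequality for $r/2<z<4r$, and the bound $C\rho$ elsewhere.

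(iv) The first claim follows from the two bounds on the logarithm. The second follows from $\int_0^Ry\log|\frac{y+z}{y-z}|dy\le CRz$ for $z<R$. $\blacksquare$

\bigskip

Let $X$ be the Banach space of functions $f=yg$ with $g\in C([0,\infty))$ and
\[
\|f\|_X=\sup_{y\ge0}\,(1+y)^{5/2}|g(y)|<\infty,
\]
and let $P$ be its cone of nonnegative functions. For $a\in(0,1)$, a forcing parameter $\tau\ge0$, and $f\in P$, define
\begin{equation}\label{defT}
\begin{gathered}
S=\tau\sigma+a\,e+(1+a)J,\qquad\sigma(y)=\min(y,1)^3,\\
\Tm_{a,\tau}f(y)=y\int_y^\infty\exp\Big(-\int_y^zb\Big)\frac{S(z)}{z^2}\,dz.
\end{gathered}
\end{equation}
The function $z\mapsto b(z)\exp(-\int_y^zb)$ is a probability density on $(y,\infty)$. Therefore a fixed point satisfies
\begin{equation}\label{ode}
-g'+bg=\frac S{y^2}\qquad\mbox{and}\qquad g(y)\le\sup_{z\ge y}\frac{S(z)}{z^2b(z)}.
\end{equation}

\begin{lemma}[The fixed point problem]\label{fp}
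(i) The map $(a,\tau,f)\mapsto\Tm_{a,\tau}f\in P$ is continuous and sends bounded sets to relatively compact sets. Moreover,
\begin{equation}\label{quad}
\Tm_{a,\tau}f(y)\le C(\tau+\|f\|_X^2)\,y(1+y)^{-3}.
\end{equation}
(ii) Nonzero fixed points are positive on $(0,\infty)$. The viscous profiles are exactly the nonzero fixed points of $\Tm_{a,0}$, and they are smooth.
\end{lemma}
\textit{Proof}: (i) Lemma \ref{ker} with $\delta=1/2$ gives $U\le C\|f\|_Xy(1+y)^{-3/2}$ and $e+J\le C\|f\|_X^2\sigma$. Since $b\ge y/2$, (\ref{quad}) follows. The differential equation satisfied by $y^{-1}\Tm_{a,\tau}f$ bounds its derivative locally on $[0,\infty)$. As $3>5/2$, Ascoli's theorem gives compactness. Continuity follows from dominated convergence and compactness.

(ii) If $f\not\equiv0$, then $S>0$ for large $z$, so $f>0$. A viscous profile lies in $P$ and solves (\ref{int}) with $g$ bounded, so it is a fixed point.

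Conversely, the odd extension of a fixed point of $\Tm_{a,0}$ is $C^1$ by (\ref{ode}), so $U'$ is continuous. Differentiating (\ref{int}) gives (\ref{visc}) for $y\ne0$, and then on $\R$ by continuity. Local H\"older estimates for $\Hil$ give smoothness, and (\ref{quad}) gives the decay. $\blacksquare$

\section{The construction method in selfsimilar variables}\label{s3}

We first give the whole argument, assuming four statements. They are proved in the three subsections that follow. Throughout this section, constants are uniform for $a$ in compact subsets of $(0,1)$.

\subsection{The proof without technical details}

We define the {\em width} of a fixed point of $\Tm_{a,\tau}$ by
\[
L=(\tau+aE)^{1/2}.
\]
This single number controls the solution.

\begin{prop}[Control by the width]\label{width}
Every fixed point satisfies
\begin{equation}\label{Lb}
m(y)\le CLy,\qquad G(y)\le\frac{CL}y,\qquad f(y)\le\frac{CL^2}{y^2}.
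\end{equation}
If $L\le L_0$, then $\|f\|_X\le C(L_0)$.
\end{prop}

We must therefore understand what happens when the width is large.

\begin{prop}[The inviscid limit]\label{limit}
Let $f_n$ be fixed points of $\Tm_{a_n,\tau_n}$, with $a_n\to a\in(0,1)$ and $L_n\to\infty$. Along a subsequence, $y^2f_n(L_ny)$ converges weak-$*$ in $L^\infty$ to $y^2f(y)$. The limit $f\in C^1(0,\infty)$ is a positive solution of (\ref{inv}), and $2<h<\infty$.
\end{prop}

\begin{prop}[Selection by viscosity]\label{select}
Along this subsequence, $f_n$ is bounded in $L^\infty$, and
\[
(1-a)h\le\frac32.
\]
If $\tau_n=0$ for all $n$, then equality holds and $f$ is an inviscid profile.
\end{prop}

\begin{lemma}[Position of the threshold]\label{ad}
We have $a_d>1/4$.
\end{lemma}

We use the fixed point index in a cone \cite[Section 11]{Ama76}. It assigns an integer $i(\Tm,O)$ to a bounded, relatively open set $O\subset P$ and a compact map $\Tm:\overline O\to P$ with no fixed point on $\pa O$. The index is additive in $O$, and invariant under compact homotopies with no fixed point on $\pa O$. It equals $1$ for a constant map with value in $O$, and $0$ when there is no fixed point. We write $P_\rho=\{f\in P:\|f\|_X<\rho\}$.

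\medskip

\noindent\textit{Proof of (i) of Theorem \ref{th1}}: Let $0<a<a_d$ and $a_0=\min(a,1/4)$.

The widths of the fixed points of $\Tm_{a_0,\tau}$ are bounded, uniformly in $\tau\ge0$. Otherwise, Propositions \ref{limit} and \ref{select} would give
\[
2<h\le\frac3{2(1-a_0)}\le2.
\]
By Proposition \ref{width}, these fixed points are bounded in $X$. Since $\tau\le L^2$, there are none for large $\tau$. Hence $i(\Tm_{a_0,0},P_\rho)=0$ for all large $\rho$.

Next, the widths of the fixed points of $\Tm_{a',0}$ are bounded, uniformly in $a'\in[a_0,a]$. Otherwise, Proposition \ref{select} would give an inviscid profile for a parameter smaller than $a_d$. Homotopy invariance gives $i(\Tm_{a,0},P_\rho)=0$ for large $\rho$.

Finally, (\ref{quad}) shows that for small $\varepsilon$, the maps $\lambda\Tm_{a,0}$ with $0\le\lambda\le1$ have no nonzero fixed point in $\overline{P_\varepsilon}$. Thus $i(\Tm_{a,0},P_\varepsilon)=1$. The index on $P_\rho\setminus\overline{P_\varepsilon}$ is therefore $-1$, and there is a nonzero fixed point. By Lemma \ref{fp}, it is a viscous profile. $\blacksquare$

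\medskip

\noindent\textit{Proof of Theorem \ref{th2}}: If $L_n$ has a bounded subsequence, then Proposition \ref{width} and Lemma \ref{fp} give a subsequence converging in $X$ to a fixed point. The limit is nonzero, because (\ref{quad}) bounds $\|f_n\|_X$ from below. If $L_n\to\infty$, we apply Propositions \ref{limit} and \ref{select}. $\blacksquare$

\subsection{Estimates in terms of the width}

We start with a simple bound near the origin.

\begin{lemma}\label{origin}
If a fixed point satisfies $\tau+\|f\|_{L^\infty}+G(1)\le C_0$, then $g\le C(C_0)$ on $[0,1]$.
\end{lemma}
\textit{Proof}: For $z\le1$, we have $m\le Cz^2$ and $G\le C\log(2/z)$. Lemma \ref{ker} then gives $U\le Cz\log(2/z)$ and $S\le Cz^2\log(2/z)$. We conclude from $-g'\le S/y^2$ and $g(1)\le C_0$. $\blacksquare$

\medskip

\noindent\textit{Proof of Proposition \ref{width}}: The bound on $m$ follows from (i) of Lemma \ref{ker}. The bound on $G$ follows from $G(y)\le\frac4\pi\int_y^\infty mz^{-3}dz$.

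Let $A=\sup y^2f$, which is finite by (\ref{quad}). By (\ref{ode}), $A\le\sup_z zS/b$. We apply (ii) of Lemma \ref{ker} at the point $z$. Since $f\le4A/z^2$ on $I$, and $b\ge\max(z/2,aU)$, we get
\[
\frac{zS}b\le2L^2+\frac{8A\int_If}{aU}+\frac8\delta\, mG\le\frac{8\pi A}{a|\log\delta|}+\frac{CL^2}\delta.
\]
Taking $\delta$ small gives $A\le CL^2$, which proves (\ref{Lb}).

Now let $B=\|f\|_{L^\infty}$. By (\ref{defT}), $f(y)\le y\int_y^\infty Sz^{-2}dz\le\sup S$. With $\delta=1/2$, we have
\[
\int_If\le\frac{2m(2z)}z\le CL,\qquad z\sup_If\le\min\Big(zB,\frac{4A}z\Big)\le CL\sqrt B.
\]
Hence $B\le\sup S\le CL^2(1+\sqrt B)$, so $B\le C(L_0)$ when $L\le L_0$. Lemma \ref{origin} and (\ref{Lb}) then bound $\|f\|_X$. $\blacksquare$

\subsection{The inviscid limit}

In the limit, the forcing and a possible concentration of $Uf$ at the origin both produce a constant source term. The next lemma shows that this constant must vanish.

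\begin{lemma}[Solutions of the limiting equation]\label{invl}
Let $0<a<1$ and $s_0\ge0$. Let $f\ge0$, $f\not\equiv0$, satisfy $f\le Cy^{-2}$, $m\le Cy$, $E<\infty$ and
\begin{equation}\label{intinv}
y\,b\,f=s_0+a\,e+(1+a)J\qquad\mbox{a.e. on }(0,\infty).
\end{equation}
Then $f\in C^1(0,\infty)$ solves (\ref{inv}), $s_0=0$, $2<h<\infty$, and for some $c>0$,
\begin{equation}\label{formula}
f(y)=c\,b(y)^{1/a}\exp\Big(\kappa\int_y^1\frac{dz}b\Big),\qquad\kappa=1+\frac1{2a}.
\end{equation}
\end{lemma}
\textit{Proof}: {\em Step 1: Regularity.} Since $f$ is locally bounded, $U'\in L^p_{loc}(0,\infty)$ for all finite $p$. Thus $U$, $e$ and $J$ are in $W^{1,p}_{loc}$, and so is $f$ by (\ref{intinv}). Then $f$ is locally H\"older, $U'$ is continuous, and $f\in C^1$. Differentiating (\ref{intinv}) gives $bf'=(U'-1)f$, which is (\ref{inv}). Since $U'=(b'-1/2)/a$, integration gives (\ref{formula}).

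\medskip

{\em Step 2: $h$ is finite.} Suppose that $h=\infty$. Then $b/y\ge aG(y)\to\infty$ as $y\to0$. So (\ref{formula}) gives, for $r\le1/2$,
\begin{equation}\label{boot}
\langle f\rangle_{1,r}\le Cr^{-1/4}\langle b\rangle_{1/a,r}^{1/a}.
\end{equation}
Since $m\le Cy$ and $G\le C/y$, (iii) of Lemma \ref{ker} shows that $\langle b\rangle_{1/a,r}\le C$. Hence $\langle f\rangle_{1,r}\le Cr^{-1/4}$. Summing over dyadic intervals gives $m(r)\le Cr^{7/4}$ and $G(r)\le Cr^{-1/4}$. These improve the bound on $b$ to $\langle b\rangle_{1/a,r}\le Cr^{3/4}$. Using (\ref{boot}) again and $a<1$, we find $\langle f\rangle_{1,r}\le Cr^{1/2}$. This implies $h<\infty$, a contradiction.

\medskip

{\em Step 3: $h>2$.} As $h<\infty$, we have $m(r)=o(r^2)$ and $\langle b\rangle_{1,r}\le Cr$ as $r\to0$. By Chebyshev's inequality, there is $y\in(r,2r)$ with $b(y)\le Cr$ and $f(y)\le Cm(2r)/r^2$. At this point, (\ref{intinv}) gives $s_0+ae(r)\le Cm(2r)$. Hence $s_0=0$ and $e(r)=o(r^2)$.

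We multiply (\ref{intinv}) by $y^{-3}$, integrate over $(r,\infty)$, and integrate the term in $e$ by parts:
\[
\frac12\int_r^\infty\frac fy\,dy+\frac a2\int_r^\infty\frac{Uf}{y^2}\,dy=\frac{a\,e(r)}{2r^2}+(1+a)\int_r^\infty\frac J{y^3}\,dy.
\]
By Fubini's theorem,
\[
\int_0^\infty\frac J{y^3}\,dy=\frac1\pi\iint_{x<z}\frac{f(x)f(z)}{xz}\,dx\,dz=\frac{\pi h^2}8.
\]
Letting $r\to0$, we obtain
\[
\frac{\pi h}4+\frac a2\int_0^\infty\frac{Uf}{y^2}\,dy=(1+a)\frac{\pi h^2}8.
\]
Since $U>yG$, the integral on the left is larger than $-\frac\pi2\int_0^\infty GG'\,dy=\pi h^2/4$. Therefore $\pi h/4<\pi h^2/8$, that is, $h>2$. $\blacksquare$

\medskip

\noindent\textit{Proof of Proposition \ref{limit}}: In this proof only, $f_n$ denotes the rescaled function $f_n(L_n\,\cdot)$, and $U_n,m_n,\dots$ are attached to it. With $\nu_n=L_n^{-2}$, equation (\ref{ode}) becomes
\begin{equation}\label{resc}
-\nu_ny^2g_n'+y\,b_nf_n=\nu_n\tau_n\,\sigma(L_ny)+a_ne_n+(1+a_n)J_n,
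\end{equation}
and $\nu_n\tau_n+a_nE_n=1$. By (\ref{Lb}), $m_n\le Cy$, $G_n\le C/y$ and $f_n\le C/y^2$.

We extract a subsequence along which $y^2f_n$ converges weak-$*$ to some $y^2f$, and $\nu_n\tau_n$ and $e_n(1)$ converge. At a fixed point $y>0$, the values of $f_n$ on $(0,\varepsilon)$ contribute $O(\varepsilon)$ to $m_n$, $U_n$ and $J_n$. On the rest of the domain, the kernels are integrable against the bound $C/z^2$ for $f_n$. Hence $m_n,G_n,U_n,J_n$ converge pointwise to $m,G,U,J$. They are locally bounded by Lemma \ref{ker}.

It follows that $\int_\varepsilon^yU_nf_n\to\int_\varepsilon^yUf$. Thus $e_n\to e_*+e$ for some constant $e_*\ge0$. For $y\ge1$, we have $U_n\le C$, so that $\int_y^\infty U_nf_n\le C/y$. Therefore $E_n\to e_*+E$.

We now pass to the limit in (\ref{resc}) in the sense of distributions. This gives (\ref{intinv}), with $s_0=\lim\nu_n\tau_n+ae_*$ and $s_0+aE=1$. If $f\equiv0$, then $s_0=1$, which contradicts (\ref{intinv}). So Lemma \ref{invl} applies. $\blacksquare$

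\medskip

\noindent\textit{Proof of Lemma \ref{ad}}: Let $f$ be an inviscid profile with $a\in(0,1)$. It satisfies (\ref{intinv}) with $s_0=0$, so $h>2$.

Since $f\le Cy$, items (iii) and (iv) of Lemma \ref{ker} with $R=\sqrt y$ show that $U/y\to h$ as $y\to0$. By (\ref{formula}),
\begin{equation}\label{alpha}
\lim_{y\to0}\frac{\log f(y)}{\log y}=\frac1a-\frac\kappa{1/2+ah}=\frac{h-1}{1/2+ah}.
\end{equation}
This limit must be $1$, which means that $(1-a)h=3/2$. Since $h>2$, we get $a>1/4$. Thus $a_d\ge1/4$.

If $a_d=1/4$, there are inviscid profiles $f_n$ with $a_n\to1/4$, and hence $h_n\to2$. Equation (\ref{inv}) is invariant under dilations, so we may assume that $a_nE_n=1$. The inequality in (\ref{ode}) holds for $f_n$, because $g_n=S_n/(y^2b_n)$ with $\tau=0$. So the proof of (\ref{Lb}) applies, and so does that of Proposition \ref{limit}, with $\nu_n=0$. We obtain a limit with $h>2$. But $G(y)=\lim G_n(y)\le\lim h_n=2$ for all $y>0$, a contradiction. $\blacksquare$

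\subsection{Return to the viscous scale}

The inviscid limit describes $f_n$ at distances of order $L_n$, while viscosity acts at distances of order $1$. The following lemma carries information across the scales in between.

\begin{lemma}[Inward propagation of smallness]\label{inward}
There are absolute constants $\Lambda>1$ and $\eta>0$ with the following property. If a nonzero fixed point satisfies $G(R)\ge2$ and $m(R)+G(R)\le\eta R^2$, then
\[
m(R/\Lambda)\le\Lambda^{-9/4}m(R).
\]
\end{lemma}
\textit{Proof}: Take $\Lambda=20^{28}$. We replace $f$ by $f(R\,\cdot)$, and set $\nu=R^{-2}$ and $\gamma=G(1)\ge2$. Then $m(1)+\nu\gamma\le\eta$, and
\[
g(y)=\frac1\nu\int_y^\infty\exp\Big(-\frac1\nu\int_y^zb\Big)\frac{S(z)}{z^2}\,dz.
\]
By (i) of Lemma \ref{ker}, $S(z)\ge(1+2a)\gamma\,m(y)$ for $y\le z\le1$. By (iv), on $(0,1/10]$,
\[
b\le\beta y+U_1,\qquad\mbox{where}\quad\beta=\frac{1/2+a\gamma}{0.99}\quad\mbox{and}\quad\int_0^1yU_1\,dy\le C\eta.
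\]
Let $y\in D=[1/\Lambda,1/20]$, and put $z=y+\nu\zeta/y$ with $0\le\zeta\le10$. For small $\eta$, we have $z\le1/10$. Since $m'=y^2g$,
\[
\frac{y\,m'(y)}{m(y)}\ge(1+2a)\gamma\int_0^{10}\frac{y^2}{z^2}\exp\Big(-\beta\zeta-\frac{\beta\nu\zeta^2}{2y^2}-\frac1\nu\int_y^zU_1\Big)d\zeta.
\]
Here $y^2/z^2\ge1-C\eta$ and $\beta\nu\zeta^2/y^2\le C\eta$. By Fubini's theorem, the mean of $\nu^{-1}\int_y^zU_1$ over $y\in D$, for the measure $dy/y$, is also at most $C\eta$. By Jensen's inequality, the mean of $ym'/m$ over $D$ is therefore at least
\[
(1-C\eta)\,\frac{(1+2a)\gamma}\beta\,(1-e^{-10\beta}).
\]
For $\gamma\ge2$ and $a<1$, we have $(1+2a)\gamma/(1/2+a\gamma)\ge12/5$. Also $\beta\ge1/2$, and $0.99\cdot\frac{12}5\cdot(1-e^{-5})>\frac73$. So the mean is at least $7/3$ when $\eta$ is small. Hence
\[
m(1/\Lambda)\le(\Lambda/20)^{-7/3}m(1/20)\le\Lambda^{-9/4}m(1).\qquad\blacksquare
\]

\medskip

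\noindent\textit{Proof of Proposition \ref{select}}: From now on, $f_n,m_n,G_n,\dots$ are in the original variables, while $f,m,G,h$ refer to the limit. We know that $L_n^{-2}m_n(L_ny)\to m(y)$ and $G_n(L_ny)\to G(y)$.

\medskip

{\em Step 1: The strain reaches the viscous scale unchanged.} Let $r>0$ be so small that $G(r)>2$ and $\mu:=m(r)/r^2$ is small compared with $\eta$. Set $R_j=\Lambda^{-j}rL_n$ and $y_0^2=2(h+1)/\eta$, and take $n$ large.

Suppose that $m_n(R_i)\le\Lambda^{-9i/4}m_n(R_0)$ for all $i\le j$. Then $m_n(R_j)\le\eta R_j^2/2$, and
\[
0\le G_n(R_j)-G_n(R_0)\le\sum_{i<j}\frac{m_n(R_i)}{R_{i+1}^2}\le C\mu.
\]
In particular, $2\le G_n(R_j)\le h+1$. If $R_j\ge y_0$, Lemma \ref{inward} gives the bound for $i=j+1$. By induction, for $y_0\le y\le rL_n$,
\begin{equation}\label{star}
m_n(y)\le C\mu\,y^2\Big(\frac y{rL_n}\Big)^{1/4},\qquad0\le G_n(y)-G_n(rL_n)\le C\mu.
\end{equation}
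We let $n\to\infty$, and then $r\to0$. For $y<y_0$, we also use $G_n(y)-G_n(y_0)\le m_n(y_0)/y^2$. This gives
\begin{equation}\label{conv}
m_n(y)\to0\quad\mbox{and}\quad G_n(y)\to h\qquad\mbox{for each }y>0.
\end{equation}
Fixing $r$ and combining (\ref{star}) with (\ref{Lb}), we also have
\begin{equation}\label{outer}
m_n(y)\le Cy^2\quad\mbox{and}\quad G_n(y)\le C\qquad\mbox{for }y\ge1.
\end{equation}

{\em Step 2: A uniform bound.} We drop the index $n$ in this step and the next. By (\ref{outer}) and (iii) of Lemma \ref{ker}, $\int_1^4b\le C$. So (\ref{defT}) gives $g\ge c(\tau+e(2))$ on $(2,3)$. By (\ref{conv}),
\[
\varepsilon^2:=\tau+e(2)\le Cm(3)\to0.
\]
Let $B=\|f\|_{L^\infty}$. On $(0,2]$, (i) of Lemma \ref{ker} gives $m\le C\varepsilon z$, and hence $G\le C(1+\varepsilon/z)$. Item (ii) with $\delta=1/2$ then gives
\[
S(z)\le C\varepsilon(1+B)\qquad\mbox{for }z\le1.
\]
For $z\ge1$, (iii) and (\ref{outer}) give $U\le C|\log\delta|(1+\delta B)z$. Thus $e(z)\le C|\log\delta|(1+\delta B)z^2$. Using (ii) and $b\ge\max(z/2,aU)$, we find for $z\ge1$
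\[
\frac S{zb}\le C\Big(\delta|\log\delta|+\frac1{|\log\delta|}\Big)B+\frac C\delta\le\frac B4+C,
\]
once $\delta$ is fixed small. Splitting the integral (\ref{defT}) at $z=1$, we get
\[
B\le\sup_{z\le1}S+\sup_{z\ge1}\frac S{zb}\le C\varepsilon(1+B)+\frac B4+C.
\]
Hence $B\le C$ for large $n$. By Lemma \ref{origin}, $G(0)\le C$, and so $U\le Cy$ on $(0,\infty)$.

\medskip

{\em Step 3: Polynomial growth.} For $x<z$, we split the following integral at $2z$ and use Step 2:
\[
\int_z^\infty\frac{z'f(z')}{z'^2-x^2}\,dz'\le C\log\frac{2z}{z-x}.
\]
Since also $e\le Cm$, we deduce
\begin{equation}\label{volt}
S(z)\le\tau\sigma(z)+C\int_0^zx^2g(x)\log\frac{2z}{z-x}\,dx.
\end{equation}
For $\ell\ge1$, set
\[
y_1=2\sqrt\ell,\qquad\theta=\max_{[0,y_1]}g,\qquad N=\sup_{y\ge y_1}y^{-\ell}g(y)<\infty.
\]
By (\ref{defT}), $\tau\le Cg(1)\le C\theta$. So (\ref{volt}) gives
\[
S(z)\le C\theta z^3+C\varepsilon_\ell Nz^{\ell+3},\qquad\varepsilon_\ell=\int_0^1x^{\ell+2}\log\frac2{1-x}\,dx,
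\]
with $C$ independent of $\ell$. For $y\ge y_1$, an integration by parts gives $\int_y^\infty z^{\ell+1}e^{-(z^2-y^2)/4}dz\le4y^\ell$. Since $b\ge y/2$, (\ref{defT}) yields
\[
g(y)\le C\theta+C\varepsilon_\ell Ny^\ell\qquad\mbox{for }y\ge y_1.
\]
As $\varepsilon_\ell\to0$, we may fix $\ell$, independently of $n$, so that the last term is at most $Ny^\ell/2$. Then $N\le C\theta$, and
\begin{equation}\label{poly}
g\le C\theta(1+y)^\ell,\qquad S\le C\theta\,y^3(1+y)^\ell.
\end{equation}

{\em Step 4: The solvability condition.} By (\ref{ode}) and (\ref{poly}), along a further subsequence, $g_n/\theta_n$ converges locally uniformly on $[0,\infty)$ to some $\varphi\ge0$ with $\max_{[0,y_1]}\varphi=1$. We may also assume that $\tau_n/\theta_n\to\tau_*\ge0$. Let $M(y)=\int_0^yx^2\varphi\,dx$.

Since $m_n(y_1)/\theta_n\to M(y_1)>0$, (\ref{conv}) forces $\theta_n\to0$. Thus $g_n\to0$ locally uniformly. In $U_n$, and in the inner integral of $J_n$, we split the integration at $z=R$. The part $z<R$ tends to zero. For the part $z>R$, we use (\ref{conv}) and then let $R\to\infty$. We obtain, for each $y>0$,
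\[
\frac{U_n}y\to h,\qquad\frac{e_n}{\theta_n}\to hM,\qquad\frac{J_n}{\theta_n}\to hM.
\]

Let $w_n=\exp(-\int_0^yb_n)\le e^{-y^2/4}$. Equation (\ref{ode}) reads $(w_ng_n)'=-w_nS_n/y^2$. We multiply it by $y^3$ and integrate by parts twice:
\[
\int_0^\infty yS_nw_n\,dy=3\int_0^\infty m_n'w_n\,dy=3\int_0^\infty b_nm_nw_n\,dy.
\]
We divide by $\theta_n$ and pass to the limit, which (\ref{poly}) allows. With $w=e^{-(1/2+ah)y^2/2}$, this gives
\[
\Big(\frac32-(1-a)h\Big)\int_0^\infty yMw\,dy=\tau_*\int_0^\infty y\sigma w\,dy.
\]
Hence $(1-a)h\le3/2$, with equality if all the $\tau_n$ vanish.

\medskip

{\em Step 5: The limit at the origin.} By Step 2, the limit $f$ is bounded. By (\ref{star}), $m(y)\le Cy^{9/4}$ for small $y$, and so $h-G(y)\le Cy^{1/4}$. We use (iv) of Lemma \ref{ker} with $R=\sqrt y$, and apply (iii) to $f1_{(0,R)}$ with $\delta=y^{1/8}$. This gives $U=hy+O(y^{11/10})$.

Then (\ref{formula}) shows that $f(y)/y^\alpha$ has a finite positive limit at $0$, where $\alpha$ is the exponent in (\ref{alpha}). If all the $\tau_n$ vanish, then $(1-a)h=3/2$, so $\alpha=1$ and $f$ is an inviscid profile. $\blacksquare$

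\section{Asymptotic behavior of $\omega(t)$}\label{s4}

\subsection{The self-similar solutions}

\noindent\textit{Proof of (ii) and (iii) of Theorem \ref{th1}}: Let $f$ be a viscous profile for some $a\in\R$. By Lemma \ref{ker}, $U=O(y^{-1}\log y)$ and $J\to0$ at infinity. In particular $b\sim y/2$. So (\ref{int}) gives $f=\Tm_{a,0}f$ for large $y$, whatever the sign of $a$.

We have $S/(z^2b)=(2aE+o(1))z^{-3}$. Moreover, the probability density $b(z)\exp(-\int_y^zb)$ concentrates at distance $O(1/y)$ from $y$. Therefore
\begin{equation}\label{tail}
y^2f(y)\to2aE\qquad\mbox{as }y\to+\infty.
\end{equation}
An exact identity for this constant also appears in \cite{LSSA26}.

\medskip

(iii) For $a<0$, (\ref{tail}) contradicts $f>0$. For $a=0$, set $F(y)=\sup_{z\ge y}z^2f(z)>0$. For $z\ge y$ and $y$ large,
\[
J(z)\le\frac{CF(y)}{z^2}\int_0^zxf(x)\log\frac{2z}{z-x}\,dx\le CF(y)\frac{\log z}{z^2}.
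\]
By (\ref{ode}), $F(y)\le2\sup_{z\ge y}J\le Cy^{-2}(\log y)F(y)$. This is impossible for large $y$.

\medskip

(ii) Let $0<a<1$. We already know that $U\in L^2$. By (\ref{ode}), $f'=O(1/y)$, so $f\in H^1$ and $U'$ is bounded.

Differentiating (\ref{visc}) $k$ times, we get $-f^{(k+2)}+bf^{(k+1)}=R_k$. Here $R_k$ is a linear combination of $f,\dots,f^{(k)}$, with coefficients involving $U',\dots,U^{(k+1)}$. When $f^{(k+1)}$ and $R_k$ are bounded,
\[
f^{(k+1)}(y)=\int_y^\infty\exp\Big(-\int_y^zb\Big)R_k(z)\,dz.
\]
For $k=0$, this gives $f'=O(y^{-3})$. Suppose now that $f^{(j)}=O(y^{-2})$ for $j\le k+1$. Then $U'\in H^{k+1}$, so $R_k=O(y^{-2})$. The formula gives $f^{(k+1)}=O(y^{-3})$, and the equation gives $f^{(k+2)}=O(y^{-2})$. By induction, $U\in H^k$ for all $k$. The remaining claims follow from (\ref{leray}) and (\ref{tail}). $\blacksquare$

\subsection{Compactly supported initial data}

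\noindent\textit{Proof of Theorem \ref{th3}}: Write $\omega=-(1-t)^{-1}(f+q)(y,s)$, with $y=x/\sqrt{1-t}$ and $s=-\log(1-t)$. Let $K$ be the Fourier multiplier $|\xi|^{-1}$, so that $U=Kf$. By Theorem \ref{th1}, $f\in Y$. Equation (\ref{gclm}) becomes
\begin{equation}\label{eqq}
\pa_sq=\Lg q+2\mathcal N(f,q)+\mathcal N(q,q),\qquad\Lg=\pa_y^2-\frac y2\pa_y-1,
\end{equation}
where
\[
2\mathcal N(p,q)=(1+a)Q(p,q)-a\,(q\,Kp+p\,Kq)',\qquad Q(p,q)=q\,(Kp)'+p\,(Kq)'.
\]

{\em Step 1: The flow near $f$.} The operator $K$ maps $Y$ to $H^2$. Up to a constant, the Fourier transform of $Q(p,q)$ is $\int_0^\xi\hat p(\zeta)\hat q(\xi-\zeta)d\zeta$. Hence
\begin{equation}\label{low}
|\widehat{Q(p,q)}(\xi)|\le C\xi^2\|p\|_Y\|q\|_Y.
\end{equation}
It follows that $\mathcal N$ is bounded from $Y\times Y$ to $\dot H^{-1}\cap L^2$.

The semigroup of $\Lg$ is given by
\[
e^{s\Lg}q(y)=e^{-s}\big(e^{(1-e^{-s})\pa^2}q\big)(e^{-s/2}y).
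\]
Therefore $\|e^{s\Lg}\|_{Y\to Y}\le e^{-s/4}$. For $0<s\le1$, $e^{s\Lg}$ maps $\dot H^{-1}\cap L^2$ to $Y$ with norm at most $Cs^{-1/2}$, and it maps $\dot H^{-1}$ boundedly to $Y$.

By Duhamel's formula and the implicit function theorem, (\ref{eqq}) has a smooth time-one map $\Phi$ near $0\in Y$. It satisfies $\Phi(0)=0$, and $\|q(s)\|_Y\le C\|q(0)\|_Y$ for $0\le s\le1$.

\medskip

{\em Step 2: Reduction to finitely many directions.} If $q_k\rightharpoonup0$ in $Y$, then $\mathcal N(f,q_k)\to0$ in $\dot H^{-1}$. Indeed, $f$, $U$ and $U'$ vanish at infinity. So by Rellich's theorem, $q_kU$, $fKq_k$ and $Q(f,q_k)$ tend to $0$ in $L^2$. The low frequencies of $Q(f,q_k)$ are controlled by (\ref{low}).

Let $\mathcal A=D\Phi(0)$, and let $q(s)$ solve the linearized equation. Then
\[
\mathcal Aq(0)-e^{\Lg}q(0)=2\int_0^1e^{(1-s)\Lg}\mathcal N(f,q(s))\,ds.
\]
By dominated convergence, this operator sends weakly null sequences to null sequences, so it is compact. Thus the spectrum of $\mathcal A$ in $\{|\lambda|>e^{-1/4}\}$ consists of isolated eigenvalues of finite multiplicity.

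We choose $\rho\in(e^{-1/4},e^{-\delta})$ such that the circle $|\lambda|=\rho$ avoids the spectrum. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle. The projection $\Pi_+$ has finite rank.

Put $\mathcal R=\Phi-\mathcal A$. For small $p\in\Pi_-Y$, the contraction principle in the norm $\sup_n\rho^{-n}\|q_n\|_Y$ solves
\[
q_n=\mathcal A^np+\sum_{j<n}\mathcal A^{n-1-j}\Pi_-\mathcal R(q_j)-\sum_{j\ge n}\mathcal A^{n-1-j}\Pi_+\mathcal R(q_j),\qquad n\ge0.
\]
The solution is an orbit of $\Phi$, with $\|q_n\|_Y\le C\rho^n\|p\|_Y$. Its initial point is $q_0=p+\psi(p)$, where $\psi(p)\in\Pi_+Y$ and $\psi(0)=0$. The Lipschitz constant of $\psi$ is as small as we wish near $0$. The data $-(f+p+\psi(p))$ form the required manifold.

\medskip

{\em Step 3: Choice of the data.} Odd functions of $C_c^\infty(\R)$ are dense in $Y$. So there is a finite dimensional space $V$ of such functions which $\Pi_+$ maps isomorphically onto $\Pi_+Y$. There is also an arbitrarily small $\bar q\in Y$ with $f+\bar q\in C_c^\infty(\R)$. The equation
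\[
\Pi_+(\bar q+v)=\psi\big(\Pi_-(\bar q+v)\big)
\]
has a small solution $v\in V$, by the contraction principle. Then $-(f+\bar q+v)\in C_c^\infty(\R)$ lies on the manifold. This ends the proof of Theorem \ref{th3}. $\blacksquare$

\end{document}
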